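# Turing instability under anisotropic diffusion: any number of species, any domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Turing instability is studied for $n$ species whose diffusion constants depend on the direction of motion. For two species in a periodic rectangle, it is known to occur only if it occurs along a coordinate axis. For plane waves we show that $n-1$ axes always suffice, and that fewer may not. With impermeable walls the two-species rule holds in every domain, but for three species the dispersion relation no longer decides stability. In dimension at least three we derive the condition that replaces it: a linear matrix inequality determines exactly the closure of the union of the spectra of all domains. In every dimension from two upwards, we also prove that irreducible kinetics can be destabilized by some anisotropy and some shape if and only if the Jacobian is not diagonally semistable. In particular, a negative feedback loop with no activator can be Turing unstable.

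## I. Introduction

Ordered motifs arise in many media that are initially uniform. Familiar examples are the markings of mammals [1], the stripes of fish [2] and the standing patterns of gel reactors [3]. Turing [4] traced a possible origin of such structures to diffusion, which can amplify spatial disturbances of an equilibrium that the reactions alone would restore.

When diffusion is isotropic, the analysis rests on the dispersion relation. The shape of the container selects the admissible wavenumbers, but cannot create an instability that no plane wave displays. Two species require an activator and a faster inhibitor, and larger systems have been classified in [5,6]. A diagonal Lyapunov function is known to exclude the instability [7], and for feedback loops its existence reduces to the secant criterion [8,9]. For isotropic transport this sufficient condition is not necessary.

Anisotropic diffusion has been proposed as the cause of stripe orientation [10]. Busiello, Planchon, Asllani, Carletti and Fanelli [11] considered two species in a periodic rectangle. They proved that the instability requires the classical Turing conditions to hold along one of the two axes, and a similar rule applies on Cartesian product networks [12]. Both arguments use a basis of modes shared by all species. Such a basis is generally lost when the walls are not parallel to the axes. The same obstacle arises on multiplex networks, where explicit criteria rely on approximations or on commuting Laplacians [13–15].

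Here we remove the restrictions of [11] on the number of species, the dimension and the shape. We obtain four results.

1. The fastest plane wave needs at most $n-1$ axes, and this number is optimal. The case $n=2$ is the rule of [11].
2. For two species, no domain yields faster growth than a plane wave along an axis.
3. For any $n$ and assigned diffusion constants, a matrix inequality excludes the instability in all domains. In dimension at least three this condition is exact.
4. When the constants are also free, the supremum of the growth rate equals the bound given by diagonal Lyapunov functions. This already holds in the plane.

Several tools are borrowed. Chambers joined by thin channels were used to reproduce finite systems in [16–18]. The exactness of matrix inequalities against operator-valued perturbations is a theme of robust control [19]. The theorem of the alternative in Section III D is a variant of that in [20], and the elimination of the inhibitor follows a standard device for skew-gradient systems [21]. To our knowledge, it has not been shown before that shape alone attains these algebraic bounds in a medium with constant coefficients.

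Section II sets out the model and Section III derives the four results. Section IV works out two planar examples, and Section V concludes.

## II. Anisotropic diffusion of several species on bounded domains

Consider $n\ge2$ species with concentrations $c=(c_1,\dots,c_n)$ in a domain $\Omega\subset\mathbb R^d$, $d\ge 2$. By a domain we mean a bounded connected open set with Lipschitz boundary. Species $i$ has diffusion constant $D_i^{(a)}>0$ along axis $a$, and $D^{(a)}=\mathrm{diag}(D^{(a)}_1,\dots,D^{(a)}_n)$. With $\nu$ the outer normal, the model reads

$$
\partial_tc=f(c)+\sum_{a=1}^dD^{(a)}\partial_a^2c\ \text{ in }\Omega,\qquad \sum_{a=1}^d\nu_aD^{(a)}\partial_ac=0\ \text{ on }\partial\Omega .\tag{1}
$$

For a matrix $A$, let $s(A)$ be the largest real part of its eigenvalues and let $\mathrm{He}\,A=(A+A^*)/2$. The symbols $\succeq$ and $\succ$ refer to the order of Hermitian matrices. We assume that $f$ has a zero at which its Jacobian $J$ is stable, $s(J)<0$.

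A number $\lambda$ is an eigenvalue of the linearized problem in $\Omega$ if some nonzero $u\in H^1(\Omega;\mathbb C^n)$ satisfies

$$
\int_\Omega\phi^*(J-\lambda)u=\sum_a\int_\Omega(\partial_a\phi)^*D^{(a)}\partial_au\qquad\text{for all }\phi\in H^1(\Omega;\mathbb C^n).\tag{2}
$$

The spectrum is discrete, and we denote its largest real part by $s(\Omega)$. The system is Turing unstable in $\Omega$ when $s(\Omega)>0$.

In a box with sides parallel to the axes, periodic or impermeable, the Fourier modes decouple. The mode $k$ evolves with the matrix $J-D(k)$, where $D(k)=\sum_ak_a^2D^{(a)}$, and every $k$ occurs in a suitable box. We compare the two growth rates

$$
s_{\rm pw}=\sup_{k\in\mathbb R^d}s\big(J-D(k)\big),\qquad s_{\rm dom}=\sup_\Omega s(\Omega)\ \ge\ s_{\rm pw}.
$$

In a general domain, we take for $\phi$ in (2) the function $u_j$ placed in component $i$. Collecting all pairs $(i,j)$ gives

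$$
(J-\lambda)X=\sum_aD^{(a)}Y_a,\qquad X\succeq0,\quad X\neq0,\quad Y_a\succeq0,\tag{3}
$$

with $X=\int uu^*$ and $Y_a=\int\partial_au\,(\partial_au)^*$.

This identity contains the usual energy bound. Define

$$
\mu(J)=\inf_T\ s\big(\mathrm{He}(TJT^{-1})\big),
$$

where $T$ ranges over positive diagonal matrices. For nonzero $X\succeq0$,

$$
\big((J-\lambda)X\big)_{ii}\ge0\ \text{ for all }i\quad\Longrightarrow\quad\mathrm{Re}\,\lambda\le\mu(J),\tag{4}
$$

because $0\le\mathrm{tr}\,[T^2(J-\lambda)X]=\mathrm{tr}\,[(TJT^{-1}-\lambda)\,TXT]$. By (3), $s_{\rm dom}\le\mu(J)$.

## III. Conditions for the instability under anisotropic diffusion

### A. The perturbation is a plane wave

The matrices $D(k)$ fill the closed convex cone $\mathcal K$ generated by the $D^{(a)}$ in the $n$-dimensional space of diagonal matrices. Given $k$, let $t\ge0$ be the largest number with $D(k)-tI\in\mathcal K$. It is finite because the elements of $\mathcal K$ have nonnegative entries.

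The matrix $D(k)-tI$ is not interior to $\mathcal K$. By Carathéodory's theorem it is a positive combination of linearly independent generators, and $n$ such generators would make it interior. It therefore equals $D(k')$ for some $k'$ with at most $n-1$ nonzero components, and

$$
J-D(k')=J-D(k)+tI .
$$

Every eigenvalue at $k'$ thus grows at least as fast as its counterpart at $k$, with the same frequency.

To see that $n-1$ cannot be lowered, take $d=n-1$. Any further axes can be given the constants of the first one. Let an activator be repressed through a chain of $n-1$ species:

$$
J_{11}=1,\qquad J_{1n}=-g,\qquad J_{i,i-1}=-J_{ii}=\beta\quad(i\ge2),
$$

with all other entries zero. Choose $D_1^{(a)}=1$ and $D_{b+1}^{(a)}=\beta(1+\delta_{ab})$ for $1\le b\le n-1$. For $\mathrm{Re}\,\lambda\ge0$ the eigenvalue equation is

$$
\chi(\lambda):=\lambda-1+|k|^2+h(\lambda)=0,\qquad h(\lambda)=g\prod_{b=1}^{n-1}\big(\lambda/\beta+1+|k|^2+k_b^2\big)^{-1}.
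$$

The number $\chi(0)$ has the sign of $g-\Psi(k)$, where

$$
\Psi(k)=(1-|k|^2)\prod_b\big(1+|k|^2+k_b^2\big).
$$

Fix $\rho=|k|^2\in(0,1)$. By the inequality of arithmetic and geometric means, $\Psi$ is largest exactly when all $k_b^2$ are equal. Its value is then $(1-\rho)(1+n\rho/(n-1))^{n-1}$, which exceeds $\Psi(0)=1$ for small $\rho$. Hence $\max\Psi$ is strictly larger than the maximum over vectors with a vanishing component. Choose $g$ strictly between the two maxima, and $\beta>(n-1)g$.

Then $|h'|<1$ on the closed right half-plane. If $\Psi(k)<g$, we have there

$$
|\chi(\lambda)|\ge|\lambda+\chi(0)|-|\lambda|>0 .
$$

So $J$ is stable, and so is every mode with a vanishing component. If instead $\Psi(k)>g$, then $\chi(0)<0$ and $\chi$ has a positive root. We have proved the following.

**Theorem 1.** *The supremum $s_{\rm pw}$ is unchanged if $k$ is restricted to have at most $n-1$ nonzero components. Whenever $d\ge n-1$, there are Turing unstable systems in which every unstable $k$ has at least $n-1$ nonzero components.*

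In particular, three species in the rectangle of [11] can be unstable only to oblique modes.

### B. The domain is arbitrary and two species interact

Let $n=2$, and let $\lambda$ be an eigenvalue in $\Omega$ with $\mathrm{Re}\,\lambda>s(J)$. We construct a plane wave that grows at least as fast.

If $J_{12}J_{21}\ge0$, a diagonal similarity makes $J$ symmetric, or arbitrarily close to diagonal. Then $\mu(J)=s(J)$, and no such $\lambda$ exists. We may therefore rescale the species so that $J_{21}=-J_{12}=b\neq0$. The diagonal entries of (3) become

$$
(J_{11}-\lambda)X_{11}-b\overline{X_{12}}=E_1,\qquad (J_{22}-\lambda)X_{22}+bX_{12}=E_2,\tag{5}
$$

where $E_i=\sum_aD_i^{(a)}\int|\partial_au_i|^2\ge0$.

The imaginary part of their difference gives $\mathrm{Im}\,\lambda\,(X_{11}-X_{22})=0$. If $\lambda$ were not real, then $X_{11}=X_{22}$, and the real part of their sum would give $\mathrm{Re}\,\lambda\le\frac12\mathrm{tr}\,J\le s(J)$. Thus $\lambda$ is real, and $u$ can be taken real.

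Since $\lambda>\frac12\mathrm{tr}\,J$, we can label the species so that $\beta=\lambda-J_{22}>0$. Introduce the scalar product

$$
[\phi,\psi]=\int_\Omega\Big(\beta\phi\psi+\sum_aD_2^{(a)}\partial_a\phi\,\partial_a\psi\Big).
$$

The equation for the second species reads $[u_2,\phi]=b\int u_1\phi$, so $u_1\ne0$. Normalize $\int u_1^2=1$ and define $k$ by $k_a^2=\int(\partial_au_1)^2$. Writing $D_i(k)$ for the entries of $D(k)$, we have

$$
[u_2,u_1]=b,\qquad[u_2,u_2]=bX_{12},\qquad[u_1,u_1]=\beta+D_2(k),\qquad E_1=D_1(k).
$$

The Cauchy–Schwarz inequality yields $bX_{12}\ge b^2/(\beta+D_2(k))$. Inserting this in the first of Eqs. (5), we find

$$
\det\big(\lambda-J+D(k)\big)=\big(\lambda-J_{11}+D_1(k)\big)\big(\beta+D_2(k)\big)+b^2\le0 .
$$

Hence $J-D(k)$ has a real eigenvalue not smaller than $\lambda$. Together with Theorem 1, this gives the following.

**Theorem 2.** *For two species in any dimension,*

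$$
s_{\rm dom}=s_{\rm pw}=\max_a\ \sup_{\kappa\ge0}\ s\big(J-\kappa D^{(a)}\big).
$$

If species 1 is an activator ($J_{11}>0$), the classical condition [1] can now be applied to each axis. Some domain is unstable if and only if

$$
\max_a\frac{D_2^{(a)}}{D_1^{(a)}}>\left(\frac{\sqrt{\det J}+\sqrt{-J_{12}J_{21}}}{J_{11}}\right)^2 .
$$

Two symmetric positive definite tensors $\mathsf D_1,\mathsf D_2$ are diagonalized together by a linear change of coordinates, which preserves the class of domains and the no-flux condition. The criterion therefore covers tensors with different principal axes, with the largest eigenvalue of $\mathsf D_1^{-1}\mathsf D_2$ on the left.

### C. The domain is arbitrary and the diffusion constants are assigned

For $n\ge3$ the equality $s_{\rm dom}=s_{\rm pw}$ fails, as Section IV will show. Let $\Sigma$ be the set of $\lambda\in\mathbb C$ for which (3) has a solution in Hermitian matrices $X,Y_a$. It contains the spectrum of every domain.

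Call a complex $n\times n$ matrix $M$ a *multiplier at $\lambda$* if

$$
\mathrm{He}\big(M(J-\lambda)\big)\prec0,\qquad\mathrm{He}\big(MD^{(a)}\big)\succeq0\quad(a=1,\dots,d).\tag{6}
$$

Then $\lambda\notin\Sigma$ exactly when a multiplier exists. Indeed, the convex cone $\{\sum_aD^{(a)}Y_a:Y_a\succeq0\}$ is closed, because the trace of an element bounds every $\mathrm{tr}\,Y_a$. The condition $\lambda\notin\Sigma$ says that this cone misses the compact convex set $\{(J-\lambda)X:X\succeq0,\ \mathrm{tr}\,X=1\}$. This happens if and only if some functional $Z\mapsto\mathrm{Re}\,\mathrm{tr}(MZ)$ is nonnegative on the cone and negative on the compact set, which is (6).

It follows that $\Sigma$ is closed. The trace of (3) shows that $\mathrm{Re}\,\lambda\le\|J\|$ and $|\mathrm{Im}\,\lambda|\le\|J\|$ on $\Sigma$, so $\mathrm{Re}\,\lambda$ attains its maximum there.

We now show that, for $d\ge3$, each $\lambda_0\in\Sigma$ is a limit of eigenvalues of domains. We pass from (3) to a matrix eigenproblem, then to a network, and finally to a domain.

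**From Eq. (3) to an eigenproblem.** Let the columns of the $n\times N$ matrix $U_0$ be an orthonormal basis of the range of $X+\sum_aY_a$. Put $P_0=U_0^*XU_0$ and $P_a=U_0^*Y_aU_0$, so that $P_0+\sum_aP_a\succ0$. On complex $n\times N$ matrices define

$$
\mathcal A_\lambda U=(J-\lambda)UP_0-\sum_aD^{(a)}UP_a .
$$

Multiplying (3) by $U_0$ on the right gives $\mathcal A_{\lambda_0}U_0=0$. For real $\lambda>\|J\|$ and $U\neq0$, on the other hand, $\mathrm{Re}\,\mathrm{tr}(U^*\mathcal A_\lambda U)<0$. So $\det\mathcal A_\lambda$ is a nonzero polynomial in $\lambda$ that vanishes at $\lambda_0$.

Add a small positive multiple of the identity to each of $P_0,\dots,P_d$. By Hurwitz's theorem, a root $\lambda_1$ persists as close to $\lambda_0$ as we wish. Replacing $U$ by $UP_0^{1/2}$ and $P_a$ by $P_0^{-1/2}P_aP_0^{-1/2}$, we arrive at

$$
(J-\lambda_1)U=\sum_aD^{(a)}UP_a,\qquad U\ne0,\quad P_a\succ0.\tag{7}
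$$

**From the eigenproblem to a network.** By a network we mean a finite connected multigraph with masses $m_v>0$ on the nodes. Each link $e$ carries a weight $w_e>0$ and an axis $a(e)$. The eigenvalues of the network are defined by

$$
m_v(J-\lambda)u_v=\sum_{e=vv'}w_eD^{(a(e))}(u_v-u_{v'}),\qquad u_v\in\mathbb C^n.\tag{8}
$$

The next lemma is a finite counterpart of the action of Ornstein–Uhlenbeck generators on linear functions.

**Lemma 1.** *Let $P_1,\dots,P_r$ be real symmetric positive definite matrices of order $N\ge2$. There are a finite spanning set $V\subset\mathbb R^N$, masses $m_v>0$ and weights $w^a_{vv'}=w^a_{v'v}>0$ such that*

$$
\sum_{v'\in V}w^a_{vv'}(v-v')=m_vP_av\qquad(v\in V,\ 1\le a\le r).\tag{9}
$$

*The set $V$ may be replaced by any rotated copy, with suitable weights.*

*Proof.* Integrals are taken over the unit sphere with its uniform measure. For a unit vector $y$ and an integer $q\geq1$, symmetry gives

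$$
\int(2+v'\cdot y)^q\,dv'=Z_q,\qquad\int(2+v'\cdot y)^q\,v'\,dv'=\kappa_qZ_q\,y,
$$

with constants independent of $y$. The weight concentrates at $v'=y$ as $q\to\infty$, so $\kappa_q\to1$. For large $q$ we can therefore solve

$$
\kappa_qQ_a+\tfrac12(1-\kappa_q)(\mathrm{tr}\,Q_a)I=P_a
$$

with $Q_a\succ0$.

Fix $a$ and write $Q_a=\sum_j\theta_j\xi_j\xi_j^T$, with $\theta_j>0$ and $|\xi_j|=1$. Let $O_j=I-2\xi_j\xi_j^T$ be the corresponding reflections, and set

$$
K_a(v,v')=\frac1{2Z_q}\sum_j\theta_j\,(2+v'\cdot O_jv)^q .
$$

This kernel is positive and symmetric on the sphere, and

$$
\int K_a(v,v')(v-v')\,dv'=\tfrac12\sum_j\theta_j(v-\kappa_qO_jv)=P_av .
$$

By Tchakaloff's theorem [22], there are finitely many points $v$ on the sphere, with weights $m_v>0$, that integrate exactly all polynomials of degree at most $q+1$. Any rotated copy has the same property, and exactness in degree two shows that the points span $\mathbb R^N$. The choice $w^a_{vv'}=m_vm_{v'}K_a(v,v')$ gives (9). ∎

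Apply the lemma to the matrices in (7), viewed as real symmetric maps of $\mathbb C^N=\mathbb R^{2N}$. Join each pair of nodes by one link for each axis $a$, with weight $w^a_{vv'}$. By (7) and (9), $u_v=Uv$ is a nonzero solution of (8) with $\lambda=\lambda_1$.

**From the network to a domain.**

**Lemma 2.** *Suppose that $d\ge3$, or that $d=2$ and the network is planar. Then every eigenvalue of the network is a limit of eigenvalues of domains in $\mathbb R^d$.*

*Proof.* Draw the links as polygonal arcs that meet only at common end points. Arrange that the arc $e$ contains a segment parallel to the axis $a(e)$, and remove from the middle of this segment a piece of length $\ell_e$. What remains is one tree for each node.

Thicken these trees into well separated Lipschitz chambers $\omega_v$, with flat faces orthogonal to the removed pieces at their ends. By adjusting the thicknesses, we can make the volumes proportional to the masses. A common factor in masses and weights does not affect (8), so we may assume $|\omega_v|=m_v$.

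Restore each removed piece as a thin prism $\Pi_e$ of length $\ell_e$, whose cross-section is a cube of $(d-1)$-volume $\varepsilon w_e\ell_e$. For small $\varepsilon$ this produces a domain $\Omega_\varepsilon$.

Let $\alpha=\|J\|+1$. For $F\in L^2(\mathbb R^d;\mathbb C^n)$, let $G_\varepsilon F$ be the solution $u$ of the coercive problem

$$
\int_{\Omega_\varepsilon}\phi^*(\alpha-J)u+\frac1\varepsilon\sum_a\int_{\Omega_\varepsilon}(\partial_a\phi)^*D^{(a)}\partial_au=\int_{\Omega_\varepsilon}\phi^*F\quad\text{for all }\phi\in H^1,\tag{10}
$$

extended by zero. The operator $G_\varepsilon$ is compact. By scaling, its nonzero eigenvalues are $(\alpha-\lambda)^{-1}$, where $\lambda$ runs over the eigenvalues of the domain $\sqrt\varepsilon\,\Omega_\varepsilon$.

Likewise, let $G_0F$ equal $u_v$ on $\omega_v$ and zero elsewhere, where

$$
m_v(\alpha-J)u_v+\sum_{e=vv'}w_eD^{(a(e))}(u_v-u_{v'})=\int_{\omega_v}F.\tag{11}
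$$

This operator has finite rank, and its nonzero eigenvalues correspond in the same way to those of (8). Isolated eigenvalues of finite multiplicity persist under perturbations that are small in norm [23, Ch. IV, §3]. It is thus enough to prove $\|G_\varepsilon-G_0\|\to0$. Since $G_0$ is compact, this follows if $G_\varepsilon F_\varepsilon\to G_0F$ strongly whenever $F_\varepsilon\rightharpoonup F$ weakly along a sequence $\varepsilon\to0$.

Let $u=G_\varepsilon F_\varepsilon$. Taking $\phi=u$ in (10) gives $\|u\|_{L^2}=O(1)$ and $\|\nabla u\|_{L^2}=O(\varepsilon^{1/2})$. If $\bar u_v$ is the mean of $u$ on $\omega_v$, Poincaré's inequality gives

$$
\|u-\bar u_v\|_{H^1(\omega_v)}=O(\varepsilon^{1/2}).
$$

The trace operator maps $H^1(\omega_v)$ into $L^p(\partial\omega_v)$ for some $p>2$. On an end face $\Gamma\subset\partial\omega_v$ of a prism, Hölder's inequality therefore yields

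$$
\frac1{|\Gamma|}\int_\Gamma|u-\bar u_v|^2\le|\Gamma|^{-2/p}\,\|u-\bar u_v\|^2_{L^p(\partial\omega_v)}=O(\varepsilon^{1-2/p})\to0.\tag{12}
$$

Integrating along the prism, we also obtain

$$
\int_{\Pi_e}|u|^2\le2\ell_e\int_\Gamma|u|^2+2\ell_e^2\int_{\Pi_e}|\nabla u|^2=O(\varepsilon).
$$

Along a subsequence, then, $u$ converges in $L^2(\mathbb R^d)$ to a function equal to constants $u_v$ on the chambers and to zero elsewhere.

Now take $\phi$ equal to a constant $\phi_v$ on each chamber and affine along each prism. The contribution of $\Pi_e$ to the gradient term of (10) is exactly

$$
w_e(\phi_v-\phi_{v'})^*D^{(a(e))}\big(\langle u\rangle_\Gamma-\langle u\rangle_{\Gamma'}\big),
$$

where the brackets denote means over the two end faces. By (12) these means tend to $u_v$ and $u_{v'}$. The contributions of the prisms to the other terms vanish in the limit, so (10) tends to (11). Its solution is unique, and the whole sequence converges to $G_0F$. ∎

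The three steps show that $\lambda_0$ is a limit of eigenvalues of domains.

They also reduce the test for uniform stability to the imaginary axis. If $\Sigma$ has a point with positive real part, we can choose $\mathrm{Re}\,\lambda_1>0$ in (7). Replace $P_a$ by $tP_a$ and lower $t$ from 1 to 0. Since $J$ is stable, some eigenvalue crosses the imaginary axis. It belongs to $\Sigma$, with $X=UU^*$ and $Y_a=tUP_aU^*$. Noting that $\Sigma$ is symmetric under complex conjugation, we reach the following conclusion.

**Theorem 3.** *Let $n$ be arbitrary. In any dimension, if a multiplier (6) exists at $\lambda$, then $\lambda$ is not an eigenvalue in any domain. For $d\ge3$, the closure of the union of the spectra of all domains is exactly the set of $\lambda$ that admit no multiplier. In that case:*

*(i) some domain is Turing unstable if and only if (6) is infeasible for some $\lambda$ with $\mathrm{Re}\,\lambda>0$;*

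*(ii) $s_{\rm dom}<0$ if and only if (6) is feasible for every $\lambda=\mathrm i\omega$ with $0\le\omega\le\|J\|$.*

For each $\lambda$, the test consists of $d+1$ linear matrix inequalities of order $n$, and makes no reference to the shape.

### D. Both the domain and the diffusion constants are free

We finally ask which kinetics can be destabilized at all. It turns out to be enough to consider the media

$$
D_i^{(1)}=R^{-i},\qquad D_i^{(2)}=R^{\,i},\qquad R\to\infty,\tag{13}
$$

with arbitrary positive constants along any other axes. We show that $s_{\rm dom}$ then tends to its upper bound $\mu(J)$. The main difficulty is that, for $d=2$, the network must be planar.

We may assume $J$ irreducible. Otherwise, order the species so that $J$ is block triangular. The spectrum in any domain is the union of the spectra of the diagonal blocks. A diagonal similarity makes the other blocks arbitrarily small, so $\mu(J)$ is at most the largest value of $\mu$ on a diagonal block, and it suffices to treat that block. A block of order one is trivial, because $s_{\rm dom}\ge s(J)$.

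For an irreducible real matrix $B$, one of the following holds:

- (a) $\mathrm{He}(HB)\preceq0$ for some positive diagonal $H$;
- (b) $(BX)_{ii}>0$ for all $i$, for some real $X\succ0$.

Indeed, if (b) fails, the cone of diagonals of $BX$ can be separated from the open positive orthant. This gives a nonzero diagonal $H\succeq0$ with $\mathrm{He}(HB)\preceq0$. If $H_{ii}=0$, row $i$ of this semidefinite matrix vanishes, so $B_{ji}=0$ whenever $H_{jj}>0$. Irreducibility then forces $H\succ0$.

Fix a real $\lambda<\mu(J)$ and put $B=J-\lambda$. Case (a) would give $\mu(J)\le\lambda$, with $T=H^{1/2}$, so (b) holds. Let $U=X^{1/2}$, and let $y_i^T$ and $z_i^T$ be the rows of $U$ and $BU$. Then $y_i\cdot z_i=(BX)_{ii}>0$. The matrices

$$
P_i=\frac{z_iz_i^T}{y_i\cdot z_i}+I-\frac{y_iy_i^T}{|y_i|^2}
$$

are positive definite and satisfy $P_iy_i=z_i$.

Apply Lemma 1 to $P_1,\dots,P_n$. After a generic rotation of $V$, the numbers $u_{v,i}=y_i\cdot v$, $v\in V$, are distinct for each $i$. The scalar product of (9) with $y_i$ gives

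$$
m_v(Bu_v)_i=\sum_{v'}w^i_{vv'}(u_{v,i}-u_{v',i}).\tag{14}
$$

**Each species can be confined to a path.** Fix $i$ and list the nodes as $v_1,\dots,v_L$ in order of decreasing $u_{v,i}$. By (14) and the symmetry of the weights,

$$
\Phi_l:=\sum_{j\le l}m_{v_j}(Bu_{v_j})_i=\sum_{j\le l<j'}w^i_{v_jv_{j'}}\big(u_{v_j,i}-u_{v_{j'},i}\big).
$$

Thus $\Phi_l>0$ for $0<l<L$, while $\Phi_0=\Phi_L=0$. Give the link $v_lv_{l+1}$ the conductance $\Phi_l/(u_{v_l,i}-u_{v_{l+1},i})>0$, and let $\mathcal L_i$ be the positive semidefinite Laplacian of this weighted path. Its value on $u_{\cdot,i}$ at $v_l$ is $\Phi_l-\Phi_{l-1}$, so

$$
m_v\big((J-\lambda)u_v\big)_i=(\mathcal L_iu_{\cdot,i})_v\qquad\text{for all }v,i.\tag{15}
$$

**The paths can be merged into a planar network.** Place the nodes in the plane and draw each path as a simple polygonal arc through them. In general position, distinct arcs meet outside $V$ only at finitely many crossings, each involving two arcs. Put an auxiliary node at each crossing. When a link is cut into $r$ pieces, give each piece $r$ times the conductance of the link.

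Consider a piece of path $j$ with conductance $\gamma$. Using one more auxiliary node, replace it by two links in series. The first has axis 1 and weight $2\gamma R^{j}$, and the second has axis 2 and weight $2\gamma R^{-j}$. The resulting graph is planar and connected. By (13), species $i$ sees across the two links the conductance

$$
\frac{2\gamma}{R^{\,i-j}+R^{\,j-i}} .
$$

This equals $\gamma$ for $i=j$ and tends to zero for $i\neq j$.

First give the auxiliary nodes zero mass and eliminate them from (8). This yields (15) with $\mathcal L_i$ replaced by a symmetric matrix $\mathcal L_i^R$. Its quadratic form is the minimum, over the auxiliary values, of the Dirichlet energy of species $i$.

Discarding the pieces of the other paths shows that $\mathcal L_i^R\succeq\mathcal L_i$. For the opposite bound, use the optimal values at the crossings on path $i$, and zero at all other crossings. The extra energy tends to zero, so $\mathcal L_i^R\to\mathcal L_i$. For all large $R$, the reduced problem therefore has an eigenvalue close to $\lambda$.

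Now fix such an $R$. With massless auxiliary nodes, the determinant of (8) is a nonzero constant times the characteristic polynomial of the reduced problem. This is because the eliminated block is invertible on a connected graph. By Hurwitz's theorem, the eigenvalue persists when these nodes receive small positive masses. Lemma 2 then provides a domain with an eigenvalue close to $\lambda$.

Since $\lambda<\mu(J)$ was arbitrary, $s_{\rm dom}\to\mu(J)$. Finally, apply the alternative to $B=J$. Case (a) gives $\mu(J)\le0$, and case (b) gives $\mu(J)>0$ by (4). We have established the following.

**Theorem 4.** *For any $n$ and any $d\ge2$, the supremum of $s(\Omega)$ over domains and positive diffusion constants equals $\mu(J)$. It is approached in the media (13). In particular, an irreducible $J$ is Turing unstable for some diffusion constants and some domain if and only if it is not diagonally semistable, that is, if and only if no positive diagonal $H$ satisfies $HJ+J^TH\preceq0$.*

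## IV. Explicit examples

Two planar systems of three species illustrate the theory. Both are treated analytically.

### A. A rectangle is tilted

The effect of the walls does not require narrow necks, or even a non-convex domain. Take two mutually activating species and an isotropic inhibitor, with $R\ge50$:

$$
J=\begin{pmatrix}-1&2&-1\\2&-1&-1\\3&3&-3\end{pmatrix},\qquad D^{(1)}=\mathrm{diag}(R,1,R),\qquad D^{(2)}=\mathrm{diag}(1,R,R).
$$

Let $S$ be the upper left $2\times2$ block of $J$, and put $S_k=S-\mathrm{diag}(D_1(k),D_2(k))$ and $\beta=3+R|k|^2$.

We first check that every plane wave decays. If $R|k|^2\ge3$, then $\det S_k\ge(R+1)|k|^2-3>0$, so $S_k\prec0$. After the third species is rescaled by $\sqrt3$, the Hermitian part of $J-D(k)$ is negative definite.

If $R|k|^2<3$, then $3\le\beta<6$. Suppose that an eigenvalue has $\mathrm{Re}\,\lambda\ge0$. Eliminate $u_3$, normalize $p=(u_1,u_2)$ to unit length, and put $z=|u_1+u_2|^2\le2$. Then

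$$
\lambda+\frac{3z}{\lambda+\beta}=p^*S_kp\le2z-3 .
$$

Since $3z<|\lambda+\beta|^2$, the imaginary part forces $\lambda$ to be real. Using $z\le2$, we get $\lambda^2+(\beta-1)\lambda+6-\beta\le0$, which is impossible. So $J$ is stable, and so is every rectangle with sides parallel to the axes.

Now turn a $2\pi\times1$ rectangle by $45^\circ$:

$$
0<\xi<2\pi,\qquad|\zeta|<\tfrac12,\qquad\xi=\frac{x_1+x_2}{\sqrt2},\qquad\zeta=\frac{x_2-x_1}{\sqrt2}.
$$

For real $\lambda\ge0$, eliminating $u_3$ from (2) leaves a self-adjoint problem for $p=(u_1,u_2)$. Its quadratic form is

$$
\mathcal Q_\lambda=\Big\langle\sum_{i=1}^2\sum_aD_i^{(a)}(\partial_au_i)^2+\lambda|p|^2-p\cdot Sp+3(u_1+u_2)(\lambda+3-R\Delta)^{-1}(u_1+u_2)\Big\rangle,
$$

where the brackets denote the spatial mean and $\Delta$ is the Neumann Laplacian. With $\tau=(R-1)/(R+1)$, choose the trial functions

$$
u_1=\cos\frac{\xi+\tau\zeta}2,\qquad u_2=\cos\frac{\xi-\tau\zeta}2 .
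$$

Each species contributes $R/(4(R+1))<\frac14$ to the gradient term. Moreover $\langle u_i^2\rangle=\frac12$ and $\langle u_1u_2\rangle=\frac12\langle\cos\tau\zeta\rangle\ge\frac{23}{48}$, so $-\langle p\cdot Sp\rangle\le-\frac{11}{12}$.

The sum $u_1+u_2=2\cos(\xi/2)\cos(\tau\zeta/2)$ has mean square at most 2. It involves only eigenfunctions of $-\Delta$ with eigenvalue at least $\frac14$. Hence

$$
\mathcal Q_0<\frac12-\frac{11}{12}+\frac6{3+R/4}<0 .
$$

The lowest eigenvalue of $\mathcal Q_\lambda$ is continuous in $\lambda$. It is positive for $\lambda>1$, because $S\preceq I$, so it vanishes at some $\lambda>0$. The tilted rectangle therefore has a real positive eigenvalue, although the upright one is stable.

### B. The reaction has no activator

Consider the negative feedback loop

$$
J=\begin{pmatrix}-b_1&0&-g\\1&-b_2&0\\0&1&-b_3\end{pmatrix},\qquad b_i>0,\quad g>0 .
$$

All its proper principal submatrices are stable. By the Routh–Hurwitz conditions, $J$ itself is stable when $g<(b_1+b_2)(b_2+b_3)(b_3+b_1)$, which we assume. In a plane wave, diffusion only increases the $b_i$, and this preserves the inequality. No plane wave can grow, whatever the diffusion constants, and no domain is unstable under isotropic diffusion.

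Let $X$ be the Gram matrix of three planar vectors of lengths $\rho_1,\rho_2,\rho_3$, at angles $0$, $\pi/3$ and $2\pi/3$. The diagonal entries of $JX$ are

$$
\rho_1\big(\tfrac12g\rho_3-b_1\rho_1\big),\qquad\rho_2\big(\tfrac12\rho_1-b_2\rho_2\big),\qquad\rho_3\big(\tfrac12\rho_2-b_3\rho_3\big).
$$

They can all be made positive when $g>8b_1b_2b_3$. Then $\mu(J)>0$ by (4), and Theorem 4 provides an unstable planar domain.

For $g<8b_1b_2b_3$, the secant criterion [8] gives a positive diagonal $H$ with $HJ+J^TH\prec0$, so every domain is stable. The secant bound is thus the exact Turing threshold of the loop. For $(b_1,b_2,b_3)=(1,1,4)$, for instance, the whole range $32<g<50$ can be destabilized, but only by anisotropy and shape acting together.

## V. Conclusions

We have determined how the Turing instability under anisotropic diffusion depends on the number of species and on the container. The axis rule of [11] holds for two species in every domain. For $n$ species and plane waves it becomes an optimal rule on $n-1$ axes.

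From three species on, impermeable walls can create growing modes that the dispersion relation does not detect. In dimension at least three, their possible eigenvalues are described exactly by the inequalities (6). When the anisotropy can also be chosen, diagonal semistability is the only obstruction for irreducible kinetics, in the plane as well as in space.

These results concern the linear stage and do not describe the final pattern. Two linear questions also remain open. For assigned constants and $n\ge3$, we have shown that multipliers exclude the instability in the plane, but not that they are necessary there. We have also not obtained an exact criterion for three or more assigned tensors that cannot be diagonalized together.
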